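\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\sg}{\mathfrak S}
\newcommand{\s}{\sigma}
\newcommand{\ov}{\overline}
\newcommand{\des}{{\rm des}}
\newcommand{\exc}{{\rm exc}}
\newcommand{\maj}{{\rm maj}}
\newcommand{\fix}{{\rm fix}}
\newcommand{\bars}{{\rm bar}}
\newcommand{\bfix}{{\rm bfix}}
\newcommand{\ufix}{{\rm ufix}}
\newcommand{\Des}{{\rm DES}}
\newcommand{\Dex}{{\rm DEX}}

\begin{document}

\title[Eulerian quasisymmetric functions]{Eulerian quasisymmetric functions and decorated permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Shareshian--Wachs formula for the generating function of the Eulerian quasisymmetric functions, with the fixed point parameter included. The proof uses two operations on permutations: erasing the fixed points, and subtracting $1$ cyclically from every value. Together they give a linear equation for the generating function. No necklaces, Lyndon words or results on symmetric functions are needed. We also recover the joint distribution of major index, excedance number and fixed points, and its refinement by descent number due to Foata and Han.
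\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Shareshian and Wachs \cite{sw0,sw} determined the joint distribution of the major index and the excedance number by proving an identity for quasisymmetric functions. Their proof takes a permutation apart into cycles and reassembles it through three successive bijections. In this paper we show that the identity can be read directly from the one line notation. The idea is to count permutations twice, first by excedances and then by weak excedances, and to compare the two counts.

\subsection{Excedances and major index}
The Eulerian polynomial $A_n(t)$ counts the elements of the symmetric group $\sg_n$ by descent number $\des$ and also, as MacMahon knew, by excedance number $\exc$. Euler's generating function for these polynomials can be written
\[
\sum_{n\ge0}A_n(t)\frac{z^n}{n!}=\frac{(1-t)e^z}{e^{tz}-te^z}.
\]
The following $q$-analog brings in the major index $\maj$ and the number of fixed points $\fix$. As usual, $[n]_q:=1+q+\dots+q^{n-1}$, $[n]_q!:=[1]_q\cdots[n]_q$ and $\exp_q(z):=\sum_{n\ge0}z^n/[n]_q!$.

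\begin{thm}[Shareshian and Wachs \cite{sw}]\label{qthm}
\[
\sum_{n\ge0}\frac{z^n}{[n]_q!}\sum_{\s\in\sg_n}q^{\maj(\s)}t^{\exc(\s)}r^{\fix(\s)}
=\frac{(1-tq)\exp_q(rz)}{\exp_q(tqz)-tq\exp_q(z)}.
\]
\end{thm}

Behind this formula are the Eulerian quasisymmetric functions $Q_{n,j,k}$, which are sums over the permutations in $\sg_n$ with $j$ excedances and $k$ fixed points (definitions are in Section~\ref{statsec}). Write
\[
H(z):=\sum_{n\ge0}h_nz^n=\prod_{\ell\ge1}\frac1{1-x_\ell z}
\]
for the generating function of the complete homogeneous symmetric functions. Theorem~\ref{qthm} is a specialization of the main theorem of \cite{sw}, which reads as follows.

\begin{thm}[Shareshian and Wachs \cite{sw}]\label{main}
\begin{align}
\sum_{n,j,k\ge0}Q_{n,j,k}\,t^jr^kz^n
&=\frac{(1-t)H(rz)}{H(tz)-tH(z)}\label{main1}\\
&=\frac{H(rz)}{1-\sum_{n\ge2}t[n-1]_th_nz^n}.\label{main2}
\end{align}
\end{thm}

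A second specialization records descents as well. Here $(a;q)_n:=\prod_{i=0}^{n-1}(1-aq^i)$.

\begin{cor}[Foata and Han \cite{fh}]\label{fhcor}
\begin{multline*}
\sum_{n\ge0}\frac{z^n}{(p;q)_{n+1}}\sum_{\s\in\sg_n}q^{\maj(\s)}p^{\des(\s)}t^{\exc(\s)}r^{\fix(\s)}\\
=\sum_{m\ge0}p^m\frac{(1-tq)(z;q)_m(tqz;q)_m}{\big((z;q)_m-tq(tqz;q)_m\big)(rz;q)_{m+1}}.
\end{multline*}
\end{cor}

The proof of Theorem~\ref{main} in \cite{sw} begins with a bicolored form of the Gessel--Reutenauer bijection \cite{gr}, which produces multisets of primitive necklaces. Lyndon factorization turns these into words, and an extension of a bijection of Stembridge \cite{stem} gives a recurrence for the words. An observation of Stanley, recorded in \cite{sw}, replaces the last step by $P$-partition reciprocity and the enumeration of words with no equal neighbors, but it keeps the first two steps. Foata and Han \cite{fh} prove Corollary~\ref{fhcor} using Lyndon factorization and an extension to words of a decomposition due to Kim and Zeng. Hyatt \cite{hy} extended Theorem~\ref{main} to colored permutations, and Lin \cite{lin} rederived that extension from the decrease value theorem of Foata and Han. More recently, Liao and Zhu \cite{lz} and Zhu \cite{zhu} have obtained graded refinements of the Eulerian quasisymmetric functions in terms of Theta operators and quotients of polynomial rings.

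\subsection{Decorated permutations}
Our proof of Theorem~\ref{main} is in Section~\ref{proofsec}, and it uses only the definitions. Let $D$ be the part of the left side of (\ref{main1}) that comes from derangements. We show that allowing fixed points multiplies $D$ by $H(z)$ if they are treated as nonexcedances, and by $H(tz)$ if they are treated as excedances. A cyclic shift of the values carries the first convention to the second, and it adds one excedance to every nonempty permutation. Therefore
\[
H(tz)D-1=t\,\big(H(z)D-1\big),
\]
and it remains only to solve for $D$.

To handle both conventions at once we use permutations with two kinds of fixed points, the decorated permutations of Postnikov \cite{po}. Liao \cite{liao} has already used these to expand the binomial Eulerian symmetric functions in fundamental quasisymmetric functions. Both of our operations also have a history: fixed point removal was used by Wachs \cite{wa} to $q$-count derangements, and the cyclic shift is classical \cite{fs}. Remarks~\ref{fixrem} and~\ref{shiftrem} give details. What we believe to be new is the observation that the two operations together determine the generating function.

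Theorem~\ref{qthm} is deduced from Theorem~\ref{main} in Section~\ref{statsec}, and Corollary~\ref{fhcor} is proved in Section~\ref{dessec}.

\section{Quasisymmetric functions and their specialization}\label{statsec}

Let $[n]:=\{1,\dots,n\}$. For a word $w=w_1\cdots w_n$ over a totally ordered alphabet, put $\Des(w):=\{i\in[n-1]:w_i>w_{i+1}\}$. For $\s=\s_1\cdots\s_n\in\sg_n$, the numbers $\des(\s)$ and $\maj(\s)$ are the size and the sum of $\Des(\s)$, while $\exc(\s)$ and $\fix(\s)$ count the $i$ with $\s_i>i$ and with $\s_i=i$, respectively. The only element of $\sg_0$ is the empty word.

Given $S\subseteq[n-1]$, call a sequence of integers $s_1\ge\dots\ge s_n\ge1$ {\em $S$-compatible} if $s_i>s_{i+1}$ for every $i\in S$. Gessel's {\em fundamental quasisymmetric function} is the sum
\[
F_{S,n}:=\sum_s x_{s_1}\cdots x_{s_n}
\]
over all such sequences, with $F_{\emptyset,0}=1$.

We will use this definition in the following form. A {\em blocking} of a word $w$ with distinct letters is a factorization $w=\cdots B_3B_2B_1$ into increasing words, called {\em blocks}. Any block may be empty, and all but finitely many are. Placing $w_i$ in block $B_{s_i}$ identifies the $\Des(w)$-compatible sequences with the blockings of $w$. So if $w$ has length $n$ and $|B|$ denotes the length of $B$, then
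\begin{equation}\label{blockeq}
F_{\Des(w),n}=\sum_{\text{blockings of }w}\ \prod_{\ell\ge1}x_\ell^{|B_\ell|}.
\end{equation}

Our words will be over the alphabet
\begin{equation}\label{order}
\ov1<\ov2<\dots<\ov n<1<2<\dots<n,
\end{equation}
in which both $v$ and $\ov v$ are said to have {\em value} $v$. Following \cite{sw}, for $\s\in\sg_n$ let $\ov\s$ be the result of barring every $\s_i$ that exceeds $i$, and set
\[
\Dex(\s):=\Des(\ov\s),\qquad
Q_{n,j,k}:=\sum_{\substack{\s\in\sg_n\\ \exc(\s)=j,\ \fix(\s)=k}}F_{\Dex(\s),n}.
\]
For instance, $\s=41352$ gives $\ov\s=\ov4\,1\,3\,\ov5\,2$ and $\Dex(\s)=\{3\}$.

The next two lemmas are needed only to specialize Theorem~\ref{main}. Both are known (see \cite{gr} for the first and \cite{sw} for the second), and we include proofs to keep the paper self-contained. We write $\chi(P)=1$ if the statement $P$ holds and $\chi(P)=0$ otherwise.

\begin{lemma}\label{speclem}
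For $n\ge1$ and $S\subseteq[n-1]$,
\[
\sum_{s}p^{s_1-1}q^{\sum_i(s_i-1)}=\frac{p^{|S|}q^{\sum_{i\in S}i}}{(pq;q)_n},
\]
where $s$ runs over the $S$-compatible sequences.
\end{lemma}

\begin{proof}
Put $d_i=s_i-s_{i+1}-\chi(i\in S)$ for $i<n$, and $d_n=s_n-1$. The $d_i$ range independently over the nonnegative integers. Moreover $s_1-1=|S|+\sum_id_i$ and $\sum_i(s_i-1)=\sum_{i\in S}i+\sum_iid_i$. Now sum the $n$ geometric series.
\end{proof}

\begin{lemma}\label{dexlem}
For $n\ge1$ and $\s\in\sg_n$,
\[
\sum_{i\in\Dex(\s)}i=\maj(\s)-\exc(\s),\qquad |\Dex(\s)|=\des(\s)-\chi(\s_1>1).
\]
\end{lemma}

\begin{proof}
Let $\epsilon_i=\chi(\s_i>i)$. For $i\in[n-1]$ we claim that
\begin{equation}\label{local}
\chi(i\in\Des(\s))-\chi(i\in\Dex(\s))=\epsilon_i-\epsilon_{i+1}.
\end{equation}
If $\epsilon_i=\epsilon_{i+1}$, barring does not affect the comparison of $\s_i$ with $\s_{i+1}$. If $\epsilon_i>\epsilon_{i+1}$, then $\s_i\ge i+1\ge\s_{i+1}$, so $i$ is a descent of $\s$ but not of $\ov\s$. If $\epsilon_i<\epsilon_{i+1}$, then $\s_i\le i<\s_{i+1}$, so $i$ is a descent of $\ov\s$ but not of $\s$. This proves (\ref{local}). Since $\epsilon_n=0$, summing (\ref{local}) with weights $i$ gives the first formula, and summing it without weights gives the second.
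\end{proof}

\begin{proof}[Proof of Theorem~\ref{qthm}, given Theorem~\ref{main}]
By Lemma~\ref{speclem} with $p=1$ and Lemma~\ref{dexlem}, the substitution $x_\ell\mapsto q^{\ell-1}$ sends $F_{\Dex(\s),n}$ to $q^{\maj(\s)-\exc(\s)}/(q;q)_n$ and $h_n=F_{\emptyset,n}$ to $1/(q;q)_n$. Make this substitution in (\ref{main1}), replace $t$ by $tq$ and $z$ by $(1-q)z$, and use $(q;q)_n=(1-q)^n[n]_q!$.
\end{proof}

\section{Fixed points and the cyclic shift}\label{proofsec}

We now prove Theorem~\ref{main}. In Step 1 we erase fixed points, in Step 2 we shift values, and in Step 3 we solve the resulting equation. Letters are always compared in the order (\ref{order}).

\begin{defn}
A {\em decorated permutation} of length $n\ge0$ is a word $w=w_1\cdots w_n$ over the alphabet (\ref{order}) in which each value $1,\dots,n$ occurs once and
\begin{equation}\label{dec}
\ov i\le w_i\le i\qquad\text{for all }i\in[n].
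\end{equation}
The letter $w_i$ is a {\em barred fixed point} if $w_i=\ov i$, and an {\em unbarred fixed point} if $w_i=i$.
\end{defn}

Condition (\ref{dec}) says that a letter must be barred if its value is greater than its position, must be unbarred if its value is less than its position, and may be either if the two are equal. Hence the words $\ov\s$, for $\s\in\sg_n$, are exactly the decorated permutations of length $n$ with no barred fixed point.

Let $\bars(w)$, $\bfix(w)$ and $\ufix(w)$ be the numbers of barred letters, barred fixed points and unbarred fixed points of $w$. Define
\[
G(a,b):=\sum_{n\ge0}z^n\sum_w t^{\bars(w)}a^{\bfix(w)}b^{\ufix(w)}F_{\Des(w),n},
\]
where $w$ runs over the decorated permutations of length $n$. The left side of (\ref{main1}) is then $G(0,r)$. Put $D:=G(0,0)$.

\subsection{Step 1: erasing fixed points}
We first locate the fixed points within a block.

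\begin{lemma}\label{blocklem}
A string of consecutive letters of a decorated permutation is increasing if and only if it consists of three possibly empty parts, in this order: barred fixed points, an increasing string of letters that are not fixed points, and unbarred fixed points.
\end{lemma}

\begin{proof}
Adjacent letters of an increasing string satisfy
\[
\ov i\le w_i<w_{i+1}\le i+1.
\]
So $w_{i+1}=\ov{i+1}$ forces $w_i=\ov i$, and $w_i=i$ forces $w_{i+1}=i+1$. Thus the barred fixed points form a prefix of the string and the unbarred ones form a suffix.

Conversely, in a string of the stated form, an adjacent pair that does not lie within the middle part has $w_i=\ov i$ or $w_{i+1}=i+1$. In the first case $w_i<\ov{i+1}\le w_{i+1}$, and in the second $w_i\le i<w_{i+1}$.
\end{proof}

\begin{prop}\label{fixprop}
$G(a,b)=H(atz)\,H(bz)\,D$.
\end{prop}

\begin{proof}
Let $w$ be a decorated permutation. The letters that are not fixed points occupy some set $N$ of positions, and their set of values is also $N$. Erase the fixed points and rename the remaining values by the increasing bijection $N\to\{1,\dots,|N|\}$, keeping the bars. Positions and values are renamed by the same increasing map, so the result $u$ is a decorated permutation without fixed points, and the surviving letters keep their relative order. Conversely, given such a $u$, we may insert new positions anywhere and declare each to be a barred or an unbarred fixed point. Undoing the renaming then gives a unique $w$.

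By Lemma~\ref{blocklem}, the insertions into a blocking of $u$ that leave all blocks increasing are exactly those that put barred fixed points at the beginnings of blocks and unbarred fixed points at the ends. This applies to empty blocks too. Hence choosing $w$ with a blocking amounts to choosing
\begin{itemize}
\item a decorated permutation $u$ without fixed points, with a blocking, and
\item for each $\ell\ge1$, the numbers $\alpha_\ell,\beta_\ell\ge0$ of barred and unbarred fixed points to be inserted in $B_\ell$, almost all of them zero.
\end{itemize}
Expand $G(a,b)$ by (\ref{blockeq}). The choices of the first kind contribute $D$, and those of the second kind contribute
\[
\prod_{\ell\ge1}\ \sum_{\alpha_\ell,\beta_\ell\ge0}(atx_\ell z)^{\alpha_\ell}(bx_\ell z)^{\beta_\ell}=H(atz)H(bz).\qedhere
\]
\end{proof}

For example, the blocking $B_2\,|\,B_1=\ov1\,\ov6\,2\,4\,|\,\ov5\,\ov7\,3$ has fixed points $\ov1$, $4$ and $\ov5$. It corresponds to $\ov3\,1\,|\,\ov4\,2$ with $(\alpha_2,\beta_2)=(1,1)$ and $(\alpha_1,\beta_1)=(1,0)$.

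\begin{remark}\label{fixrem}
The case $a=0$ is the identity $Q_{n,j,k}=h_kQ_{n-k,j,0}$, which is derived in \cite{sw} from the necklace bijection. Reduction to a derangement is the method by which Wachs \cite{wa} proved the corresponding statement for the major index. Ji \cite{ji} has recently adapted that method to decorated permutations in a study of $q$-derangement numbers.
\end{remark}

\subsection{Step 2: shifting values}
The second operation trades one kind of fixed point for the other.

\begin{prop}\label{shiftprop}
$G(1,0)-1=t\,\big(G(0,1)-1\big)$.
\end{prop}

\begin{proof}
Fix $n\ge1$. The words of length $n$ counted by $G(0,1)$ and by $G(1,0)$ are the words with distinct values that satisfy, respectively,
\[
\ov i<w_i\le i\ \text{ for all }i,\qquad\text{and}\qquad \ov i\le w_i<i\ \text{ for all }i.
\]
Replace every letter of a word of the first kind by its predecessor in (\ref{order}). This subtracts $1$ from every value modulo $n$, so the values remain distinct, and it turns the first set of inequalities into the second. It is a bijection between the two kinds of words, with inverse given by taking successors.

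The relative order of the letters does not change, so $\Des(w)$ is preserved. A word of the first kind cannot contain $\ov1$, so it contains $1$. This letter becomes $\ov n$, and no other letter gains or loses a bar. Thus $\bars(w)$ increases by exactly one. Summing over $n\ge1$ gives the result.
\end{proof}

For example, $\ov4\,1\,3\,\ov5\,2$ is sent to $\ov3\,\ov5\,2\,\ov4\,1$. Both words have descent set $\{3\}$.

\begin{remark}\label{shiftrem}
Composition with an $n$-cycle is the classical way to compare excedances with weak excedances; see Foata and Sch\"utzenberger \cite{fs}. What matters here is that it preserves the whole descent set of the barred word. If $\ov v$ is read as $v$ and an unbarred $v$ as $v+n$, then (\ref{dec}) becomes the condition $i\le f(i)\le i+n$ that defines the bounded affine permutations of Knutson, Lam and Speyer \cite{kls}, and our map becomes the translation $f\mapsto f-1$. Affine permutations and their translations appear in connection with Eulerian quasisymmetric functions in \cite{lz,zhu}.
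\end{remark}

\subsection{Step 3: the linear equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{fixprop} gives $G(1,0)=H(tz)D$ and $G(0,1)=H(z)D$. Substituting these in Proposition~\ref{shiftprop}, we obtain
\begin{equation}\label{Deq}
\big(H(tz)-tH(z)\big)\,D=1-t.
\end{equation}
Since $G(0,r)=H(rz)D$, again by Proposition~\ref{fixprop}, this proves (\ref{main1}). The form (\ref{main2}) follows from
\[
H(tz)-tH(z)=\sum_{n\ge0}(t^n-t)h_nz^n=(1-t)\Big(1-\sum_{n\ge2}t[n-1]_th_nz^n\Big).\qedhere
\]
\end{proof}

\begin{remark}
The symmetry of $Q_{n,j,k}$ in the variables $x_\ell$ was not assumed. It follows from (\ref{main2}), as does $h$-positivity. The shift does not preserve cycle type, so our argument does not address the separate results of \cite{sw} on permutations of a given cycle type, for which necklaces are used there as well.
\end{remark}

\section{The descent statistic}\label{dessec}

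The bijection of Step 1 also explains why one factor in Corollary~\ref{fhcor} has index $m+1$ while the others have index $m$.

\begin{proof}[Proof of Corollary~\ref{fhcor}]
Let $\s\in\sg_n$ with $n\ge1$. Since $(p;q)_{n+1}=(1-p)(pq;q)_n$, Lemmas~\ref{speclem} and~\ref{dexlem} give
\[
\frac{p^{\des(\s)}q^{\maj(\s)-\exc(\s)}}{(p;q)_{n+1}}
=\sum_s\frac{p^{s_1-1+\chi(\s_1>1)}}{1-p}\,q^{\sum_i(s_i-1)},
\]
where $s$ runs over the $\Dex(\s)$-compatible sequences. A sequence $s$ contributes to the coefficient of $p^m$ exactly when $s_1\le m$, or $s_1=m+1$ and $\s_1=1$. By Lemma~\ref{blocklem}, this says that in the corresponding blocking of $\ov\s$, the blocks $B_\ell$ with $\ell>m+1$ are empty and $B_{m+1}$ contains only unbarred fixed points. This description also holds for the empty word, which contributes $1/(1-p)$.

Under the bijection in the proof of Proposition~\ref{fixprop}, these blockings correspond to the choices in which $u$ occupies only $B_1,\dots,B_m$, every $\alpha_\ell$ is zero, and $\beta_\ell=0$ for $\ell>m+1$. Write $D_m$ for the result of setting $x_\ell=q^{\ell-1}$ for $\ell\le m$ and $x_\ell=0$ for $\ell>m$ in $D$, and replacing $t$ by $tq$. The coefficient of $p^m$ on the left side of the corollary is then
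\[
D_m\prod_{\ell=1}^{m+1}\frac1{1-rq^{\ell-1}z}=\frac{D_m}{(rz;q)_{m+1}}.
\]
The same substitution sends $H(z)$ to $1/(z;q)_m$ and $H(tz)$ to $1/(tqz;q)_m$. Hence (\ref{Deq}) yields
\[
D_m=\frac{(1-tq)(z;q)_m(tqz;q)_m}{(z;q)_m-tq(tqz;q)_m}.\qedhere
\]
\end{proof}

\end{document}
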